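\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\LARGE\bf The solution of the closed $N=2$}\\[0.3cm]
{\LARGE\bf supersymmetric f-Toda chain}\\[0.8cm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

The Cauchy problem for the closed (periodic) $N=2$ supersymmetric f-Toda
chain is solved for any number $M$ of sites and generic initial data. The
solution is expressed, exactly in the fermionic variables and without
quadratures, through theta functions of genus $M-1$ and the inverse of one
explicit $(2M-1|2M-1)$ supermatrix. All other solutions, including those of
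the chain with fixed ends, are limits of these. The case $M=1$ serves as an
illustration.

\section{Introduction}

The f-Toda chain was introduced by Derjagin, Leznov and Sorin \cite{dls1} as
a discrete symmetry of the $N=2$ supersymmetric Nonlinear Schr\"odinger (NLS)
hierarchy. Leznov and Sorin \cite{ls} integrated the chain with fixed ends in
quadratures, by a terminating perturbation series in the fermionic constants.
A solution through matrix elements of $SL(n|n-1)$, valid also in two
dimensions, followed in \cite{dls2}. Both constructions rely on the presence
of the ends. The bi-Hamiltonian structure of the chain was found by Bonora
and Sorin \cite{bs}. For the closed chain, Gribanov, Kadyshevsky and Sorin
\cite{gks} obtained a Lax pair with a spectral parameter, the $r$-matrix and
the spectral curves. To our knowledge, its equations of motion have not been
solved.

The purpose of this Letter is to solve them. The closed chain contains a
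constant $B$ which couples its two ends, and the system of \cite{ls} is the
case $B=0$. We give a finite formula which turns any solution of the
ordinary Toda chain into a solution of the f-Toda chain. We then prove that
every generic solution of the closed chain is given by this formula, up to a
supertranslation, and we determine all the parameters from the initial data.

Two classical tools are used: the dressing method of Zakharov and Shabat
\cite{zs}, and the finite-gap integration of the ordinary Toda chain due to
Date and Tanaka \cite{dt} and Krichever \cite{kr}. Darboux matrices for other
Grassmann-valued systems of NLS type were studied in \cite{gm,xl}.
Algebro-geometric solutions of super KP equations have been built on
supercurves \cite{br}; here an ordinary hyperelliptic curve suffices.

\section{The component equations and boundary conditions}

In this section, we recall the equations in the two forms used in \cite{ls}
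and describe the closed chain.

The f-Toda chain is the system
\begin{equation}
\begin{aligned}
(\ln u_{k+1}v_k)'&=\psi_{k+1}\bar\psi_{k+1}-\psi_k\bar\psi_k,\\
(\psi_{k+1}'/u_{k+1})'&=v_{k+1}\psi_{k+1}-v_k\psi_k,\\
(\bar\psi_k'/v_k)'&=u_k\bar\psi_k-u_{k+1}\bar\psi_{k+1},\\
-(\ln v_k)''&=u_{k+1}v_{k+1}-u_kv_k-\psi_{k+1}'\bar\psi_{k+1}
+\psi_k'\bar\psi_k,
\end{aligned}
\label{ft}
\end{equation}
where $k\in\mathbb Z$ and the prime stands for $d/dz$. The fields take values
in a finite-dimensional complex Grassmann algebra; $u_k,v_k$ are even and
invertible, and $\psi_k,\bar\psi_k$ are odd. We denote by $I$ the ideal of
nilpotent elements. The value of a quantity $X$ modulo $I$ is its {\it body}
$\mathring X$. Analytic functions are extended to even arguments by their
Taylor series, which terminate.

Define $q_k$ by $q_{k+1}=q_ku_{k+1}v_k$ and $q_0'=\psi_0\bar\psi_0q_0$, with
$q_0$ invertible, and substitute
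\begin{equation}
u_k=\frac{q_k}{r_{k-1}},\qquad v_k=\frac{r_k}{q_k},\qquad
\psi_k=q_k\xi_k,\qquad \bar\psi_k=\frac{\bar\xi_k}{q_k}.
\label{sub}
\end{equation}
Then eqs.~(\ref{ft}) are equivalent to
\begin{equation}
q_k'=\xi_k\bar\xi_k\,q_k
\label{q}
\end{equation}
together with
\begin{equation}
\begin{gathered}
(r_k\xi_{k+1}')'=r_{k+1}\xi_{k+1}-r_k\xi_k,\qquad
\Bigl(\frac{\bar\xi_k'}{r_k}\Bigr)'=\frac{\bar\xi_k}{r_{k-1}}
-\frac{\bar\xi_{k+1}}{r_k},\\
-(\ln r_k)''=\frac{r_{k+1}}{r_k}-\frac{r_k}{r_{k-1}}
-\xi_{k+1}'\bar\xi_{k+1}-\xi_k\bar\xi_k'.
\end{gathered}
\label{rt}
\end{equation}

The {\it closed chain} is the system (\ref{ft}) with all four fields periodic
in $k$ with period $M\geq1$. The product $B=\prod_{k=1}^Mu_kv_k$ is then
constant, and
\begin{equation}
q_{k+M}=Bq_k,\quad r_{k+M}=Br_k,\quad \xi_{k+M}=B^{-1}\xi_k,\quad
\bar\xi_{k+M}=B\bar\xi_k.
\label{bc}
\end{equation}
Take $r_k$, $\xi_{k+1}$, $\bar\xi_k$ with $0\leq k\leq M-1$ as the unknowns.
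The other quantities which occur in their equations (\ref{rt}) are
\begin{equation}
r_M=Br_0,\qquad 1/r_{-1}=B/r_{M-1},\qquad \xi_0=B\xi_M,\qquad
\bar\xi_M=B\bar\xi_0.
\label{ends}
\end{equation}
This system is therefore analytic in $B$, and at $B=0$ it is exactly the
chain with fixed ends of \cite{ls}.

Summing eqs.~(\ref{ft}) over a period gives three more integrals
(cf.~\cite{bs}),
\begin{equation}
H=\sum\frac{u_k'}{u_k}=-\sum\frac{v_k'}{v_k},\quad
S=\sum\frac{\psi_k'}{u_k}=\sum r_k\xi_{k+1}',\quad
\bar S=\sum\frac{\bar\psi_k'}{v_k}=\sum\frac{\bar\xi_k'}{r_k}.
\label{int}
\end{equation}
Equations (\ref{ft}) are invariant \cite{ls} under each of the
supertranslations
\begin{equation}
\begin{aligned}
{\cal Q}_\nu&:\quad \psi_k\to\psi_k+\nu u_k,\quad v_k\to v_k-\nu\bar\psi_k',\\
\bar{\cal Q}_{\bar\nu}&:\quad \bar\psi_k\to\bar\psi_k+\bar\nu v_k,\quad
u_k\to u_k-\bar\nu\psi_k',
\end{aligned}
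\label{susy}
\end{equation}
with odd constants $\nu,\bar\nu$. Among the integrals (\ref{int}), the first
map changes only $S$, into $S+\nu H$. The second changes only $\bar S$, into
$\bar S-\bar\nu H$. Hence, if $\mathring H\neq0$, the map
$\bar{\cal Q}_{\bar\nu}{\cal Q}_\nu$ with $\nu=-S/H$ and $\bar\nu=\bar S/H$
brings the solution to one with
\begin{equation}
S=\bar S=0.
\label{SS}
\end{equation}

\section{The linear problem}

In this section, we write eqs.~(\ref{rt}) as a compatibility condition. A
$3\times3$ Lax pair for the chain is known from \cite{gks}. We need a form in
which the shape of the matrices alone forces the equations of motion, so we
give the calculation.

We drop the index $k$ and mark the site $k+1$ by the subscript $+$. For
$\Phi=(x,s,y)^T$ consider the system
\begin{equation}
\Phi'=U\Phi,\qquad \Phi_+=L\Phi
\label{lin}
\end{equation}
with the even $(2|1)$ supermatrices
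\begin{equation}
U=\begin{pmatrix}0&r&0\\ \bar r&\xi\bar\xi-\la&\la\xi\\
0&\bar\xi&\xi\bar\xi\end{pmatrix},\qquad
L=J(\alpha,\xi_+)\begin{pmatrix}\la+a&b&0\\ 1/b&0&0\\
-\bar\alpha&\chi&\la\end{pmatrix}.
\label{UL}
\end{equation}
For the moment, all the coefficients are arbitrary functions of $k$ and $z$.
Here
\begin{equation}
J(g_1,g_2)=\begin{pmatrix}1&0&g_1\\0&1&g_2\\0&0&1\end{pmatrix},
\end{equation}
and these matrices, with odd $g_1,g_2$, form a group ${\cal J}$.

In terms of $h=s-\xi y$, the system (\ref{lin}) reads
\begin{gather}
x'=rs,\qquad h'=\bar rx-\la h-\xi'y,\qquad y'=\bar\xi h,\label{c1}\\
y_+=\la y-\bar\alpha x+\chi s,\qquad h_+=x/b,\qquad
x_+=(\la+a)x+bs+\alpha y_+.\label{c2}
\end{gather}
Differentiating the first two relations (\ref{c2}) by means of (\ref{c1}), we
get
\begin{gather*}
\la(\bar\xi-\chi)h+(\chi\bar r-\bar\alpha')x
+(\chi'-r\bar\alpha+\chi\xi\bar\xi)s=\bar\xi_+x/b,\\
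(1/b)'x+rs/b=\bar r_+\bigl((\la+a)x+bs\bigr)-\la x/b
+(\bar r_+\alpha-\xi_+')y_+.
\end{gather*}
These hold identically in $\la,x,s,y$ if and only if
\begin{equation}
\chi=\bar\xi,\quad b=r,\quad \bar r_+=1/r,\quad a=-r'/r,\quad
\alpha=r\xi_+',\quad \bar\alpha=\bar\xi'/r
\label{coef}
\end{equation}
and $\bar\alpha'=\bar r\bar\xi-\bar\xi_+/r$. The last relation is the second
equation (\ref{rt}). Now differentiate the third relation (\ref{c2}) and
replace $\la y$ by $y_++\bar\alpha x-\bar\xi s$. The terms with $s$ cancel,
and there remains
\[
(a'+r\bar r+\xi\bar\xi'+\xi_+'\bar\xi_+)\,x+(\alpha'+r\xi)\,y_+
=r_+(x/r+\xi_+y_+),
\]
which gives the other two equations (\ref{rt}). We have proved the following.

\medskip\noindent
{\bf Proposition 1.} {\it The system (\ref{lin}) with matrices of the shape
(\ref{UL}) is compatible if and only if relations (\ref{coef}) hold and
$r_k,\xi_k,\bar\xi_k$ satisfy eqs.~(\ref{rt}).}
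\medskip

With $e_1,e_2,e_3$ the standard basis, we note for later use that
\begin{equation}
\str U=-\la,\quad \Ber L=-1/\la,\quad
U|_{\la=0}\,e_3=\xi\bar\xi\,e_3,\quad L|_{\la=0}\,e_3=0.
\label{prop}
\end{equation}

\section{The dressing of the ordinary Toda chain}

In this section, we construct solutions of the f-Toda chain out of solutions
of the ordinary one. No boundary conditions are imposed yet.

\subsection{The general assertion}

Fix $m$ distinct nonzero complex numbers, to be called the {\it marked
points}. Let ${\cal G}$ be the group of rational even supermatrices $G(\la)$
which have body $1$, have poles at the marked points only, and satisfy
\begin{equation}
G(\infty)\in{\cal J},\qquad G(0)e_3=\gamma e_3
\label{G}
\end{equation}
for some even $\gamma$. Multiplying the third row by $1/\gamma$, we obtain a
matrix $\wh G$ with
\begin{equation}
\wh G(\infty)e_1=e_1,\qquad \wh G(\infty)e_2=e_2,\qquad \wh G(0)e_3=e_3.
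\label{Ghat}
\end{equation}
This correspondence is one-to-one, because $\gamma=1/\wh G_{33}(\infty)$.

Suppose that near the $i$th marked point we are given a meromorphic even
supermatrix $Z_i(\la)$ whose body is holomorphic and invertible. Then {\it
there is exactly one $G\in{\cal G}$ for which all the products $GZ_i$ are
holomorphic}. Indeed, write $Z_i\mathring Z_i^{-1}=1+n_i$, so that $n_i$ has
entries in $I$. Let ${\cal R}(\wh G)$ be the rational matrix whose polar
parts are those of $\wh Gn_i$, whose first two columns vanish at $\infty$,
and whose third column vanishes at $0$. Our requirement, together with
(\ref{Ghat}), is the linear equation $\wh G=1-{\cal R}(\wh G)$. The operator
${\cal R}$ raises the power of $I$, so it is nilpotent and the solution
exists and is unique. Since $GZ_i$ has an invertible body, its inverse is
holomorphic too.

\medskip\noindent
{\bf Proposition 2.} {\it Let $U,L$ belong to a solution of (\ref{rt}), and
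let each $Z_i$ depend on $k$ and $z$ according to (\ref{lin}). Let
$G\in{\cal G}$ be the corresponding matrix. Then
\begin{equation}
\wt U=G'G^{-1}+GUG^{-1},\qquad \wt L=G_+LG^{-1}
\end{equation}
belong to a solution $\wt r,\wt\xi,\wt{\bar\xi}$ of (\ref{rt}), and
$\gamma'/\gamma=\wt\xi\,\wt{\bar\xi}-\xi\bar\xi$.}
\medskip

The new pair is compatible, so by Proposition 1 only its shape has to be
checked. Near a marked point $\wt U=(GZ_i)'(GZ_i)^{-1}$ and
$\wt L=(GZ_i)_+(GZ_i)^{-1}$ are holomorphic. Hence both are polynomials in
$\la$ of degree at most one. Write
\[
G=G_\infty+G_1/\la+\dots,\quad G_\infty=J(g_1,g_2),\quad
U=U(0)-\la e_2\ell,\quad \ell=(0,1,-\xi).
\]

The coefficient of $\la$ in $\wt U$ is $-e_2\,(0,1,-\wt\xi)$, where
$\wt\xi=\xi+g_2$. So the first and third rows of $\wt U$ do not depend on
$\la$. In these two rows, the order $\la^0$ of $\wt UG=G'+GU$ at infinity is
\begin{equation}
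\wt UG_\infty=G_\infty'+G_\infty U(0)-G_1e_2\ell .
\label{rows}
\end{equation}
Applying (\ref{rows}) to $e_1$ gives $\wt U_{11}=\wt U_{31}=0$. Applying its
third row to $(0,\xi,1)^T$ gives $\wt U_{33}=\wt\xi\,\wt{\bar\xi}$, where
$\wt{\bar\xi}=\wt U_{32}$. At $\la=0$, relations (\ref{prop}) and (\ref{G})
give $\wt U(0)e_3=(\gamma'/\gamma+\xi\bar\xi)e_3$. Thus
$\wt U_{13}(0)=\wt U_{23}(0)=0$, and the formula for $\gamma$ follows.
Finally, $\str\wt U-\str U=(\ln\Ber G)'$ is a polynomial vanishing at
infinity, so $\wt U_{22}=\wt U_{33}-\la$. This is the shape of $U$ in
(\ref{UL}).

The coefficient of $\la$ in $\wt L$ is $J(\wt\alpha,\wt\xi_+)\diag(1,0,1)$
with $\wt\alpha=\alpha+g_{1+}-g_1$, and $\wt L(0)e_3=0$. Therefore
\[
\wt L=J(\wt\alpha,\wt\xi_+)\begin{pmatrix}\la+\wt a&\wt b&0\\ c&d&0\\
\ast&\ast&\la\end{pmatrix},\qquad
\Ber\wt L=\frac{d(\la+\wt a)-\wt bc}{\la}.
\]
On the other hand, $\Ber\wt L=-\la^{-1}\Ber G_+/\Ber G=-\la^{-1}+O(\la^{-2})$.
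Hence $d=0$ and $c=1/\wt b$, which completes the proof.

If the initial solution has $\xi=\bar\xi=0$, then (\ref{rows}) applied to
$e_2$ shows that
\begin{equation}
\wt r=r-(G_1)_{12},\qquad \wt\xi=(G_\infty)_{23},\qquad
\wt{\bar\xi}=-(G_1)_{32}.
\label{read}
\end{equation}

\subsection{The explicit formulae}

Let $\rho_k$ be an even invertible solution of the ordinary Toda chain
\begin{equation}
-(\ln\rho_k)''=\rho_{k+1}/\rho_k-\rho_k/\rho_{k-1},
\label{toda}
\end{equation}
which we call the {\it background}. Its linear problem splits into $y'=0$,
$y_+=\la y$ and the system
\begin{equation}
\Psi'=U^0\Psi,\quad \Psi_+=L^0\Psi,\quad
U^0=\begin{pmatrix}0&\rho_k\\1/\rho_{k-1}&-\la\end{pmatrix},\quad
L^0=\begin{pmatrix}\la-\rho_k'/\rho_k&\rho_k\\1/\rho_k&0\end{pmatrix}.
\label{lin0}
\end{equation}
For $i=1,\dots,m$ choose the following data:
\begin{itemize}
\item an even constant $\la_i$ whose body is the $i$th marked point;
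\item two odd constants $\eta_i,\bar\eta_i$, whose product we denote by
$\eps_i=\eta_i\bar\eta_i$;
\item two even solutions $\Psi_i=(x_i,s_i)^T$ and $\Psi_i^*=(x_i^*,s_i^*)^T$
of (\ref{lin0}), holomorphic in $\la$ near $\la_i$, with an invertible
determinant.
\end{itemize}
Put
\begin{equation}
Z_i^0=\begin{pmatrix}x_i&x_i^*&0\\s_i&s_i^*&0\\0&0&\la^k\end{pmatrix},\quad
N_i=1+\frac{E_i}{\la-\la_i},\quad
E_i=\begin{pmatrix}0&0&-\eta_i\\0&0&0\\ \bar\eta_i&0&0\end{pmatrix}.
\label{N}
\end{equation}
We apply Proposition 2 to $Z_i=Z_i^0N_i^{-1}$.

Let $[F]_i^l$ denote the coefficient of $(\la-\la_i)^l$ in the Laurent
expansion of $F$. We have $E_i^2=\diag(-\eps_i,0,\eps_i)$ and $E_i^3=0$.
If $F$ has at most a simple pole at $\la_i$, then $FN_i^{-1}$ is holomorphic
there if and only if
\begin{equation}
[F]_i^{-1}=[F]_i^0E_i-[F]_i^1E_i^2 .
\label{glue}
\end{equation}
Indeed, this says that the residue vanishes, and the conditions for the two
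higher poles follow on multiplying it by $E_i$ and $E_i^2$.

Introduce the rows $\Psi_j^\vee$ and the functions $\omega_j$,
\begin{equation}
\Psi_j^\vee=\frac{(s_j^*,\,-x_j^*)}{x_js_j^*-x_j^*s_j}\bigg|_{\la=\la_j},
\qquad \omega_j=\frac{x_j^*}{x_js_j^*-x_j^*s_j}\bigg|_{\la=\la_j},
\end{equation}
and look for $\wh G$ in the form
\begin{equation}
\wh G=1+\sum_{j=1}^m\frac{p_j\,(\Psi_j^\vee,0)
+\bar p_j\,(0,0,\la\la_j^{-k-1})}{\la-\la_j}
\label{ans}
\end{equation}
with unknown columns $p_j,\bar p_j$. The normalization (\ref{Ghat}) holds,
and $\wh GZ_i^0$ has a simple pole with residue $(p_i,0,\bar p_i)$. To write
out (\ref{glue}), define for $l=0,1$ the $m\times m$ matrices
\begin{equation}
A^l_{ji}=\Bigl[\frac{\Psi_j^\vee\Psi_i(\la)}{\la-\la_j}\Bigr]_i^l,\qquad
F^l_{ji}=\Bigl[\frac{(\la/\la_j)^{k+1}}{\la-\la_j}\Bigr]_i^l .
\label{AF}
\end{equation}
Let $X^l$ and $Y^l$ be the $3\times m$ matrices with $i$th columns
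$[(x_i,s_i,0)^T]_i^l$ and $[\la^ke_3]_i^l$. Let $p,\bar p$ be the $3\times m$
matrices with columns $p_j,\bar p_j$, and let $\eta,\bar\eta,\eps$ be the
diagonal matrices with entries $\eta_i,\bar\eta_i,\eps_i$. Conditions
(\ref{glue}) for $F=\wh GZ_i^0$ become
\begin{equation}
\begin{aligned}
p&=(Y^0+\bar pF^0)\,\bar\eta+(X^1+pA^1)\,\eps,\\
\bar p&=-(X^0+pA^0)\,\eta-(Y^1+\bar pF^1)\,\eps .
\end{aligned}
\label{sys}
\end{equation}
Their solution is
\begin{equation}
(p,\ \bar p)=\bigl(Y^0\bar\eta+X^1\eps,\ -X^0\eta-Y^1\eps\bigr)
\begin{pmatrix}1-A^1\eps&A^0\eta\\-F^0\bar\eta&1+F^1\eps\end{pmatrix}^{-1}.
\label{pp}
\end{equation}
The $(m|m)$ supermatrix here has body $1$ and is always invertible.
Substituting (\ref{ans}) into (\ref{read}), we obtain the result of this
section.

\medskip\noindent
{\bf Proposition 3.} {\it For any background and any data listed above, the
functions
\begin{equation}
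\begin{aligned}
r_k&=\rho_k+\sum_jp_{1j}\,\omega_j,&\qquad
\xi_k&=\sum_j\bar p_{2j}\,\la_j^{-k-1},\\
\bar\xi_k&=\gamma_k\sum_jp_{3j}\,\omega_j,&\qquad
q_k&=\beta_k\gamma_k,\qquad
\gamma_k=\Bigl(1+\sum_j\bar p_{3j}\,\la_j^{-k-1}\Bigr)^{-1},
\end{aligned}
\label{sol}
\end{equation}
where $p,\bar p$ are given by (\ref{pp}) and $\beta_k$ are invertible even
constants, satisfy (\ref{q}) and (\ref{rt}). Through (\ref{sub}) they solve
the f-Toda chain.}
\medskip

By (\ref{sys}), the column $p_i$ is a multiple of $\bar\eta_i$, so that
$p_i\eps_i=0$. The diagonal entries of $A^1$ therefore drop out, and the
solution depends on $\Psi_i$ only through its value and first derivative at
$\la_i$.

\section{The solution of the closed f-Toda chain}

In this section, we show that formulae (\ref{sol}) with $m=2M-1$ contain the
general solution of the closed chain. The idea is to use Proposition 2 in the
opposite direction, so as to remove the fermions from a given solution.

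\subsection{The monodromy matrix}

Put $D=\diag(1,B,1)$. By (\ref{bc}), $U_{k+M}=D^{-1}U_kD$ and
$L_{k+M}=D^{-1}L_kD$. Hence the polynomial matrix $T_k=DL_{k+M-1}\cdots L_k$
satisfies
\begin{equation}
T_k'=[U_k,T_k],\qquad T_{k+1}L_k=L_kT_k,\qquad
\Ber T_k=\Delta\la^{-M},\qquad \Delta=(-1)^MB.
\label{T}
\end{equation}
Its body is block diagonal. The lower block is $\la^M$. The upper block is
the monodromy matrix of the ordinary closed chain, with determinant
$\mathring\Delta$ and trace $\tau(\la)=\la^M+\mathring H\la^{M-1}+\dots$\,.
The two blocks have a common eigenvalue exactly at the roots of
\begin{equation}
R(\la)=\la^{2M}-\la^M\tau(\la)+\mathring\Delta .
\label{R}
\end{equation}
We call a solution {\it regular} if $\mathring H\neq0$ and the polynomial
$R\cdot(\tau^2-4\mathring\Delta)$ has only simple roots. In this case $R$ has
$2M-1$ roots, none of them zero, and we take them as the marked points.

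Regularity means that a certain polynomial in the bodies of the quantities
$a_k=-r_k'/r_k$ and $r_k/r_{k-1}$ does not vanish. This polynomial is not
identically zero. Indeed, when the ratios $r_k/r_{k-1}$ tend to zero,
$\mathring\Delta\to0$ and $\tau$ tends to $\prod(\la+\mathring a_k)$. The
$\mathring a_k$ can be chosen so that in this limit $\tau(\tau-\la^M)$ has
$2M-1$ simple nonzero roots. For small $\mathring\Delta\neq0$, the double
roots of $\tau^2$ and the $M$-fold root $\la=0$ of $\la^M(\la^M-\tau)$ then
split into simple ones. Thus regular initial data form an open dense set.

Consider a regular solution satisfying (\ref{SS}). We shall repeatedly use
the following standard fact. If an eigenvalue of the body of a holomorphic
supermatrix $T$ is separated from the others, then the integral of
$(w-T)^{-1}dw/2\pi i$ around it is a holomorphic projector, and this
eigenvalue can locally be split off by a holomorphic conjugation. Let $\Pi_k$
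be the projector of $T_k$ for the eigenvalue with body $\la^M$. It is
holomorphic at finite $\la$ away from the marked points, and it obeys the
first two equations (\ref{T}). We examine it at the origin, at infinity and
at the marked points. Below, $\Pi^0=\diag(0,0,1)$.

{\it The origin.} By (\ref{prop}), $T_k(0)e_3=0$. Therefore
\begin{equation}
\Pi_k(0)\,e_3=e_3.
\label{P0}
\end{equation}

{\it Infinity.} Write $\la^{-M}T_k=T^{(0)}+T^{(1)}/\la+\dots$\,. The leading
coefficient $J(\alpha,\xi_+)\diag(1,0,1)$ of $L$ fixes both the column $e_1$
and the row $e_3^T$, and $L_{31}=-\bar\alpha$. Multiplying out, we find
\[
T^{(0)}=\begin{pmatrix}1&0&S\\0&0&\xi_k\\0&0&1\end{pmatrix},\qquad
T^{(1)}_{31}=-\bar S .
\]
Since $S=0$, conjugation by $J(0,\xi_k)$ turns $T^{(0)}$ into $\diag(1,0,1)$,
and it leaves $T^{(1)}_{31}$ unchanged. A further conjugation by a matrix
$1+O(1/\la)$ splits off the second eigenvalue. It changes $T^{(1)}$ by a
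commutator with $\diag(1,0,1)$, which does not affect the block with indices
$1,3$. This block is thus $1+\Theta(\la)/\la$, where $\Theta(\infty)$ is
upper triangular because $\bar S=0$. The diagonal entries of $\Theta(\infty)$
have the distinct bodies $\mathring H$ and $0$. Hence $\Theta$ is
diagonalized by a holomorphic matrix which is upper unitriangular at
infinity. Altogether, $\Pi_k$ is holomorphic at infinity and
\begin{equation}
\Pi_k(\infty)=J\,\Pi^0J^{-1}\quad\mbox{for some }J\in{\cal J}.
\label{Pinf}
\end{equation}

{\it The marked points.} Here we take $T=T_0|_{z=0}$. By regularity, the
upper block of $\mathring T$ has two distinct eigenvalues near the $i$th
marked point, and the difference between one of them and $\la^M$ has a simple
zero. After a holomorphic conjugation, $T$ takes the form
\[
\begin{pmatrix}w_1&0&\phi\\0&w_2&0\\ \bar\phi&0&w_3\end{pmatrix}.
\]
The function $\delta=w_1-w_3$ has a unique even zero $\la_i$ over the marked
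point. With $\zeta=\la-\la_i$, the ratio $\delta/\zeta$ is holomorphic and
invertible. We can therefore write
\[
\phi=\eta_i\,\delta/\zeta+\delta\sigma,\qquad
\bar\phi=\bar\eta_i\,\delta/\zeta+\delta\bar\sigma
\]
with odd constants $\eta_i,\bar\eta_i$ and odd holomorphic
$\sigma,\bar\sigma$. Suppose that $\sigma,\bar\sigma$ take values in $I^n$.
Conjugation $T\to C^{-1}TC$ by $C=1-\sigma e_1e_3^T+\bar\sigma e_3e_1^T$
removes the terms $\delta\sigma$ and $\delta\bar\sigma$, and all its other
effects lie in $I^{n+1}$. The new $\sigma,\bar\sigma$ then take values in
$I^{n+1}$. After finitely many steps $\sigma=\bar\sigma=0$.

Let $C_i(\la)$ be the product of all the conjugating matrices, and let
$\la_i,\eta_i,\bar\eta_i$ and $w_1,w_2,w_3$ have their final values. With
$N_i$ from (\ref{N}), direct multiplication gives
\begin{equation}
T\,C_iN_i=C_iN_i\,
\diag\bigl(w_1+\eps_i\delta/\zeta^2,\ w_2,\ w_3+\eps_i\delta/\zeta^2\bigr).
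\label{node}
\end{equation}

\subsection{Elimination of the fermions}

Let $\Phi_k(z,\la)$ be the matrix solution of (\ref{lin}) with
$\Phi_0(0,\la)=1$. It is holomorphic and invertible for $\la\neq0$. Apply
Proposition 2 to
\[
Z_i=\Phi_kC_iN_i,\qquad i=1,\dots,2M-1,
\]
and call the resulting matrix $\Gamma\in{\cal G}$.

By (\ref{T}) and (\ref{node}), $\Pi_k=Z_i\Pi^0Z_i^{-1}$ near the $i$th marked
point. Hence $\Gamma\Pi_k\Gamma^{-1}$ has no pole there. It is holomorphic at
all other points of the sphere as well, so it does not depend on $\la$. Its
first two columns vanish by (\ref{Pinf}), and its third column is $e_3$ by
(\ref{P0}). Consequently
\begin{equation}
\Gamma\,\Pi_k\,\Gamma^{-1}=\Pi^0\quad\mbox{for all $k$ and $z$}.
\label{const}
\end{equation}
The equation $\Pi_k'=[U_k,\Pi_k]$ now becomes $[\wt U,\Pi^0]=0$, that is,
$\wt\xi=\wt{\bar\xi}=0$. Thus $\rho_k=\wt r_k$ solves the ordinary Toda chain
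(\ref{toda}).

By (\ref{const}), the holomorphic matrix $\Gamma Z_i$ commutes with $\Pi^0$,
so it is block diagonal. It solves the linear problem of the background
$\rho_k$, and its lower block is $\la^k$ times an invertible function of
$\la$ alone. We divide $C_i$ by this function, which affects neither
(\ref{node}) nor $\Gamma$. Then $Z_i^0=\Gamma Z_i$ has the form (\ref{N}),
and
\[
\Gamma^{-1}\,Z_i^0N_i^{-1}=\Phi_kC_i
\]
is holomorphic. By the uniqueness shown in section 4.1, $\Gamma^{-1}$ is the
matrix $G$ computed in section 4.2. {\it The original solution is therefore
given by formulae (\ref{sol}).} The ratios $q_k/\gamma_k$ are constant
because both functions obey (\ref{q}).

It remains to identify the background. By (\ref{const}), the rational matrix
$\Gamma T_k\Gamma^{-1}$ is block diagonal, with an upper block $T_k^B$ and a
lower block $f(\la)$. Here $f$ is the eigenvalue of $T$ with body $\la^M$. By
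(\ref{node}), near $\la_i$ we have
\begin{equation}
2T^B_k-\tr T^B_k=\bigl(w_1-w_2+\eps_i\delta/\zeta^2\bigr)\,
(\Psi_i,\Psi_i^*)\,\sigma_3\,(\Psi_i,\Psi_i^*)^{-1},
\label{TB}
\end{equation}
where $\sigma_3=\diag(1,-1)$. Since $\eps_i^2=0$, the scalar factor is an
invertible holomorphic function times $1+\kappa_i/\zeta$, with
\begin{equation}
\kappa_i=\eps_i\,\frac{\partial_\la\delta}{w_1-w_2}\bigg|_{\la=\la_i},
\qquad \kappa_i^2=0 .
\end{equation}
Hence the traceless matrix
\begin{equation}
K_k=\bigl(2T_k^B-\tr T_k^B\bigr)\prod_{i=1}^{2M-1}
\Bigl(1-\frac{\kappa_i}{\la-\la_i}\Bigr)
\label{K}
\end{equation}
is a polynomial in $\la$. From the form of $T^{(0)}$ and from (\ref{T}),
\begin{equation}
K_k=\la^M\sigma_3+O(\la^{M-1}),\qquad K_k'=[U_k^0,K_k],\qquad
K_{k+1}L_k^0=L_k^0K_k .
\label{Keq}
\end{equation}
This means that the background is a finite-gap solution. Its spectral curve
is
\begin{equation}
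\mu^2=-\det K_k=\bigl((\str T+f)^2-4\Delta f\la^{-M}\bigr)
\prod_{i=1}^{2M-1}\Bigl(1-\frac{\kappa_i}{\la-\la_i}\Bigr)^2 .
\label{curve}
\end{equation}
The right-hand side is a monic polynomial of degree $2M$ with body
$\tau^2-4\mathring\Delta$. So the curve is smooth, of genus $M-1$.

\subsection{The solution in theta functions}

We recall, in our normalization, the classical solution of (\ref{Keq})
\cite{dt,kr}; see also \cite{kv} and, for complex coefficients, \cite{ghmt}.

Let $K=K_0|_{z=0}$ first have complex coefficients and a smooth curve
$\mu^2=-\det K$. Denote the points of the curve by $P=(\la,\mu)$, put
$P^*=(\la,-\mu)$, and let $P_\pm$ be the points at infinity where
$\mu\sim\pm\la^M$. Consider the solution of (\ref{lin0}) which at $k=z=0$
equals the eigenvector $(1,(\mu-K_{11})/K_{12})^T$ of $K$. Its first
component is the Baker--Akhiezer function. The finite poles of this function
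are bounded by the nonspecial divisor
\[
{\cal D}=\{K_{12}(\la)=0,\ \mu=-K_{11}(\la)\}
\]
of degree $M-1$. Up to factors $1+O(1/\la)$, it behaves as $\la^k$ at $P_+$
and as $(-\la)^{-k}e^{-\la z}\rho_k(z)/\rho_0(0)$ at $P_-$.

Let ${\cal A}$ be the Abel map based at $P_+$, and let $\theta$ be the
Riemann theta function, normalized to have integer periods. Choose the vector
$W$ so that $\theta({\cal A}(P)+W)$ vanishes exactly on ${\cal D}$. Let
$\Omega_0,\Omega_1$ be the Abelian integrals with zero $a$-periods which are
singular only at $P_\pm$, where, up to terms $O(1/\la)$,
\[
\Omega_0=\ln\la,\quad\Omega_1=0\quad\mbox{at }P_+;\qquad
\Omega_0=-\ln\la+\varpi_0,\quad\Omega_1=-\la+\varpi_1\quad\mbox{at }P_- .
\]
Let $2\pi iV_0$ and $2\pi iV_1$ be their vectors of $b$-periods, and put
$W_k=W+kV_0+zV_1$. Then
\begin{equation}
\rho_k(z)=\rho_0(0)\,(-1)^ke^{k\varpi_0+z\varpi_1}\,
\frac{\theta({\cal A}(P_-)+W_k)\,\theta(W)}
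{\theta({\cal A}(P_-)+W)\,\theta(W_k)},
\label{rho}
\end{equation}
and, after the poles on ${\cal D}$ are removed by a factor independent of $k$
and $z$, the above solution of (\ref{lin0}) is
\begin{equation}
\Psi(P)=\begin{pmatrix}x_k(P)\\x_{k-1}(P)/\rho_{k-1}\end{pmatrix},\qquad
x_k(P)=e^{k\Omega_0(P)+z\Omega_1(P)}\,
\frac{\theta({\cal A}(P)+W_k)}{\theta(W_k)} .
\label{BA}
\end{equation}
Near a finite point with $\mu\neq0$, this is a holomorphic nonvanishing
eigenvector of $K_k$ with the eigenvalue $\mu$. For $M=1$ one puts
$\theta=1$.

These formulae remain true when $K$ has even Grassmann coefficients. Indeed,
the equation for $K_k'$ gives $(K_k)_{12}=2\rho_k\la^{M-1}+\dots$ and
$(K_k)_{21}=2\la^{M-1}/\rho_{k-1}+\dots$\,, and it expresses $\rho_k'$
through the next coefficients. So (\ref{Keq}) is a closed system of rational
evolution equations for the coefficients of $K_k$. Formulae (\ref{rho}) and
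(\ref{BA}) are identities between analytic functions of the initial value
$K$, and such identities are preserved by the Taylor extension.

We return to the closed chain. By (\ref{TB}), $\Psi_i$ and $\Psi_i^*$ are
eigenvectors of $K_k$. They belong to the points $P_i(\la)$ and
$P_i(\la)^*$, where $P_i(\la)$ is the branch on which $\mu$ has the body
$2\la^M-\tau(\la)$ at the $i$th marked point. They also solve (\ref{lin0}).
Hence they differ from (\ref{BA}) by invertible factors depending on $\la$
alone. The factor in $\Psi_i^*$ cancels in (\ref{sol}). Of the factor in
$\Psi_i$ only the first two Taylor coefficients matter, by the remark after
Proposition 3. We may therefore take
\begin{equation}
\Psi_i(\la)=\bigl(c_i+d_i(\la-\la_i)\bigr)\,\Psi(P_i(\la)),\qquad
\Psi_i^*(\la)=\Psi(P_i(\la)^*),
\label{Psii}
\end{equation}
where the even constants $c_i,d_i$ are read off from the first column of
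$\Gamma C_iN_i$ at $k=z=0$.

The results of this section are collected in the following statement.

\medskip\noindent
{\bf Theorem.} {\it Every regular solution of the closed f-Toda chain with
$M$ sites is obtained by the supertranslation
${\cal Q}_{-\nu}\bar{\cal Q}_{-\bar\nu}$, with $\nu=-S/H$ and
$\bar\nu=\bar S/H$, from the solution (\ref{sub}), (\ref{pp}), (\ref{sol})
with $m=2M-1$. The background $\rho_k$ and the functions $\Psi_i,\Psi_i^*$
are given by (\ref{rho})--(\ref{Psii}) on the curve (\ref{curve}) of genus
$M-1$.}
\medskip

All the constants are found at $z=0$. One first applies
$\bar{\cal Q}_{\bar\nu}{\cal Q}_\nu$ to the initial data and forms $T$. The
finite procedure leading to (\ref{node}) gives $\la_i,\eta_i,\bar\eta_i$ and
$C_i$. The linear equation of section 4.1 gives $\Gamma$ at $k=z=0$, and
(\ref{K}) gives $K$. These determine the curve, ${\cal D}$, $\rho_0(0)$ and
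$c_i,d_i$. Finally, $\beta_k=q_k(0)/\gamma_k(0)$. No differential equation
has to be solved at any stage. The odd constants
$\eta_i,\bar\eta_i,\nu,\bar\nu$ are $4M$ in number, as many as the odd
initial data. The even constants are not all independent, because a general
solution (\ref{sol}) is not closed.

We add two remarks.

First, the system (\ref{rt}), (\ref{ends}) is analytic in the unknowns and in
$B$, so its solutions depend continuously on the initial data and on $B$.
Regular data are dense. Hence every remaining solution, including every
solution of the chain with fixed ends, is near $z=0$ a uniform limit of those
in the Theorem. We have not evaluated these limits in closed form.

Second, the same proof applies to the twisted conditions
$\xi_{k+M}=tB^{-1}\xi_k$, $\bar\xi_{k+M}=t^{-1}B\bar\xi_k$ with a complex
$t\neq0,1$, for instance to antiperiodic fermions. One takes
$D=\diag(1,B,t)$, so that the eigenvalue $\la^M$ is replaced by $t\la^M$ and
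$\Ber T=\Delta/(t\la^M)$. The polynomial $R$ then has degree $2M$. The matrix
$T^{(0)}$ has the distinct eigenvalues $1,0,t$ and is diagonalized by an
element of ${\cal J}$, so (\ref{Pinf}) is immediate. The Theorem holds with
$m=2M$, with no supertranslation and no condition on $H$.

\subsection{Example: the $M=1$ case}

For one marked point the system (\ref{sys}) is solved by a single
substitution. Drop the index $i=1$, evaluate everything at $\la=\la_1$, and
denote $\partial_\la$ by a dot. On an arbitrary background we find
\begin{equation}
\begin{gathered}
r_k=\rho_k+\eta\bar\eta\,\omega\Bigl(\dot x-\frac{k+1}{\la}\,x\Bigr),\qquad
\xi_k=-\eta\,\la^{-k-1}s,\qquad \bar\xi_k=\bar\eta\,\la^k\omega,\\
\gamma_k=1-\frac{\eta\bar\eta}{\la}\Bigl(\Psi^\vee\dot\Psi-\frac k\la\Bigr).
\end{gathered}
\label{m1}
\end{equation}

For $M=1$ the curve is rational. The background and its eigenfunctions are
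\[
\rho_k=b^ke^{-az},\qquad x_k=w^ke^{bz/w},\qquad w-b/w=\la+a ,
\]
with constant $a$ and $b$. The condition $w=\la$ gives $\la_1=-b/a$, and on
the other sheet $w=a$ at this point. With $c_1=1$ and $d_1=0$, formulae
(\ref{m1}) become
\begin{equation}
\begin{gathered}
r_k=b^ke^{-az}\Bigl[1-\frac{\eta\bar\eta}{\la_1-a}
\Bigl(\frac{k+az}{\la_1-a}-\frac{k+1}{\la_1}\Bigr)\Bigr],\\
\xi_k=-\frac{\eta\,b^{1-k}}{\la_1^2},\qquad
\bar\xi_k=-\frac{\bar\eta\,b^k}{\la_1-a}.
\end{gathered}
\end{equation}
Here $\ln r_k$ is linear in $k$ and $z$, and the fermions do not depend on
$z$, so eqs.~(\ref{rt}) and (\ref{SS}) can be checked at once. The conditions
(\ref{bc}) on these fields hold with
\[
B=b\Bigl(1-\frac{a\,\eta\bar\eta}{\la_1(\la_1-a)^2}\Bigr).
\]
The supertranslations (\ref{susy}) supply the other two odd constants. Even
in this case $B\neq b$: the constants of the background differ from those of
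the closed chain by nilpotent terms. For general $M$ these shifts are
contained in (\ref{K}) and (\ref{curve}).

\section{Conclusion}

We have solved the closed f-Toda chain for any number of sites and all
regular initial data. The solution is a finite dressing of a finite-gap
solution of the ordinary Toda chain. Apart from the two supertranslations,
its fermionic constants sit at the points where the bosonic and fermionic
eigenvalues of the monodromy matrix meet. Several questions remain. What are
the explicit formulae when marked points collide or go to infinity, and how
does the limit $B\to0$ reproduce the representation of \cite{dls2}? Does the
same dressing give the finite-gap solutions of all the flows of the $N=2$
super-NLS hierarchy? Does it extend to the $N=4$ chain of \cite{gks}, whose
bosonic limit consists of two Toda chains? Finally, can $\eta_i,\bar\eta_i$
and the divisor ${\cal D}$ be completed to canonical variables? This would be
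a natural starting point for quantizing the closed chain.

\end{document}
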